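\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Thin tetrahedron coverings and Cayley digraphs]{Stability of the thinnest lattice covering by tetrahedra and the largest abelian Cayley digraphs of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xue proved that every lattice covering by a tetrahedron has density at least
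$125/63$, with equality only for the $84$-shape lattice. Starting from the
classification behind that theorem, we strengthen it in three ways. A lattice
covering of density $125/63+\eps$ lies, up to symmetry, within $O(\eps)$ of an
explicit segment of lattices and within $O(\sqrt\eps)$ of the optimal lattice.
The exponent $1/2$ is best possible. The bound $125/63$ also holds for the
non-lattice coverings obtained from any lattice by a small Lipschitz
deformation. For integer lattices we find the exact optimum at every large
scale. This solves the degree--diameter problem on three generators, for
abelian Cayley digraphs and for circulant digraphs, at every diameter $d\ge7200$.
\end{abstract}
\maketitle

\section{Introduction}
If a lattice covering by tetrahedra is almost as thin as possible, how close
must its lattice be to an optimal one? How thin can the covering be if its
lattice is required to be integral? The second question is a problem about
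digraphs. Put $\Delta=\conv(0,e_1,e_2,e_3)$ and let $L\subset\Z^3$ have finite
index. The Cayley digraph of $\Z^3/L$ on the generators $e_1,e_2,e_3$ has
diameter at most $d$ exactly when
\begin{equation}\label{eq:diameter}
                       (d+3)\Delta+L=\R^3
\end{equation}
(see~\cite{DF} or the proof of~\cite[Corollary~1.3]{Xue}). Write $N(d)$ for
the largest order of such a group, and $N_c(d)$ for the largest order of a
cyclic one.

The degree--diameter problem for these digraphs goes back to Wong and
Coppersmith~\cite{WC} in 1974. For two generators it was solved in the 1980s
(see~\cite{FYAV,AFP16}). For three generators, the cyclic digraph of order
$84$ and diameter $7$ gives a covering of density $125/63$~\cite{DF,FFZ},
whose lattice is called the \emph{$84$-shape lattice}. Forcade and
Lamoreaux~\cite{FL} showed in 2000 that no nearby lattice does better.
Aguil\'o, Sim\'o, and Zaragoz\'a~\cite{ASZ} constructed cyclic digraphs of
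the same asymptotic density for $d\equiv2\pmod{30}$, and Dougherty and
Faber~\cite[Corollary~8.2]{DF} obtained $N_c(d)\ge0.084d^3-O(d^2)$ for all $d$.

In 2026 Xue~\cite[Theorem~1.2]{Xue} proved that $125/63$ is the least density
of a lattice covering by a tetrahedron, and that the optimal lattice is unique
up to symmetry. It follows that $N(d)\le21(d+3)^3/250$. The dilates of the
$84$-shape~\cite{AFP21} attain this bound when $d\equiv7\pmod{10}$. In the
other nine residue classes, and for cyclic groups, the terms of lower order
remained undetermined. For coverings by arbitrary translates, Wang and
Xue~\cite{WX} have since proved the lower bound $27/16$. It is not known
whether lattices are optimal among these coverings, as they are for
triangles~\cite{Jan}.

\subsection{Stability and deformed lattices}
We work with the regular tetrahedron $T$ of volume $1/3$ whose vertices are
\[
 n_1=\tfrac12(-1,-1,-1),\quad n_2=\tfrac12(1,1,-1),\quad
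 n_3=\tfrac12(1,-1,1),\quad n_4=\tfrac12(-1,1,1).
\]
A \emph{symmetry} is one of the $24$ linear maps preserving $T$. Each is a
signed permutation of the coordinates. The \emph{defect} $\eps\ge0$ of a
lattice covering $RT+L$ is defined by
\[
 \covol(L)=\frac{21}{125}R^3(1-\eps),
 \qquad\text{so that its density is}\qquad \frac{125}{63(1-\eps)} .
\]
For an invertible matrix $M$ with rows $a,b,c$, let $L(M)$ be the body-centred
lattice with basis $a$, $b$, $e=(a+b+c)/2$. Its covolume is $|\det M|/2$. Put
\[
              M_t=\begin{pmatrix}4&0&0\\0&6&t\\0&3t&14\end{pmatrix}.
\]
Then $L_0=L(M_0)$ is the $84$-shape lattice for $10T$. Write $\|\cdot\|_\infty$
for the largest absolute value of an entry.

\begin{theorem}[Stability]\label{thm:stability}
Let $10T+L$ be a lattice covering of defect $\eps<1/7000$. After a symmetry,
$L=L(M)$ for a matrix $M$ and a real number $t$ with
\[
            \|M-M_t\|_\infty\le75\eps,\qquad t^2\le30\eps .
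\]
Conversely, for $|t|\le2$ the translates $10T+L(M_t)$ form a covering of
defect $t^2/28$.
\end{theorem}

Thus the distance to an optimal lattice is $O(\sqrt\eps)$, and this order is
attained. Theorem~\ref{thm:stability} allows us to extend the bound $125/63$
beyond lattices. The displacements in the next statement need be neither
periodic nor bounded. Densities are computed in large balls about the origin.

\begin{theorem}\label{thm:deformed}
There is an absolute constant $\delta>0$ with the following property. Let $L$
be any lattice, and let $\phi:\R^3\to\R^3$ be a map such that
$x\mapsto\phi(x)-x$ has Lipschitz constant at most $\delta$. If $T+\phi(L)=\R^3$,
then this covering has lower density at least $125/63$.
\end{theorem}

\subsection{Integer lattices}
Our main result is the exact form of Xue's bound for the lattices
in~\eqref{eq:diameter}.

\begin{theorem}\label{thm:abelian}
Let $d\ge7200$ and write $d+3=10k+i$ with $0\le i\le9$. Then $N(d)$ is given
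by the following table.
\[
\begin{array}{c|l@{\qquad}c|l}
 i&N(d)&i&N(d)\\ \hline
 0&84k^3              &5&84k^3+126k^2+60k+9\\
 1&84k^3+20k^2        &6&84k^3+146k^2+84k+16\\
 2&84k^3+47k^2+k-1    &7&84k^3+173k^2+114k+24\\
 3&84k^3+67k^2+16k+1  &8&84k^3+193k^2+143k+34\\
 4&84k^3+94k^2+34k+4  &9&84k^3+220k^2+188k+52
\end{array}
\]
Up to the linear parts of the affine symmetries of $\Delta$, there is exactly
one extremal lattice if $i\ne6$, and there are exactly two if $i=6$.
\end{theorem}

\begin{theorem}\label{thm:cyclic}
Let $d\ge7200$ and write $d+3=5m+j$ with $0\le j\le4$. Then $N_c(d)=N(d)$
except in the following cases.
\[
\begin{array}{c|l|l}
 j&\text{condition}&N(d)-N_c(d)\\ \hline
 0&m\equiv0\pmod6&m(3m+2)/2\\
 0&m\equiv3\pmod6&3m(m-1)/2\\
 0&m\equiv\pm2\pmod{12}&24m\\
 0&m\equiv\pm4\pmod{12}&6m\\
 1&m\text{ even}&m\\
 2&m\equiv9\pmod{14}&6m+3\\
 4&m\text{ odd}&9m+6\\
 4&m\equiv2\pmod{12}&15m+12\\
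 4&m\equiv8\pmod{12},\ m\not\equiv32\pmod{84}&9m+6\\
 4&m\equiv32\pmod{84}&33m+30
\end{array}
\]
\end{theorem}

Some lower bound on $d$ is necessary. At $d=8$ the first table gives $104$,
whereas $N_c(8)=111$~\cite{DF,AFP16}. We do not determine the least valid
threshold, and we do not settle the problem for arbitrary translative coverings.

All four theorems rely on Xue's computer-assisted classification, which shows
that the coverings of defect less than $1/7000$ have a single combinatorial
type. This constant is the source of the threshold $7200$. We use no further
machine computation. Section~\ref{sec:cells} recalls the classification and
writes the covering conditions in body-centred coordinates. They imply that
$M\diag(1,1,3)$ is nearly symmetric. Section~\ref{sec:det} then bounds the
determinant through eigenvalues, in place of the polynomial identity with $215$
terms used in~\cite{Xue}. Sections~\ref{sec:deformed} and~\ref{sec:integer}
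treat deformed lattices and integer lattices.

\section{Thin coverings in body-centred coordinates}\label{sec:cells}

\subsection{The thirteen cells}
Put $g_i(x)=n_i\cdot x$. These four forms sum to zero, and
$T=\{x:g_i(x)\ge-1/4\text{ for all }i\}$. The map $(g_1,g_2,g_3)$ halves
volumes and takes $T$ to a translate of $\Delta$. It takes
\[
           D_3=\{x\in\Z^3:x_1+x_2+x_3\text{ is even}\}
\]
onto $\Z^3$. We use it to pass between our coordinates and those of~\cite{Xue}.

Fix a size $R>0$. Name the entries of a general matrix by
\begin{equation}\label{eq:M}
 M=\begin{pmatrix}A&\alpha&\beta\\ \gamma&B&t\\
                  3\beta+\xi&3t+\eta&C\end{pmatrix},
\end{equation}
and put
\[
 p=R-A-B,\quad q=2R-B-C,\quad r=2R-3A+B-C,\quad s=2p+r .
\]
Solving for the diagonal gives
\begin{equation}\label{eq:diagonal}
 5A=2R-2p+q-r,\quad 5B=3R-3p-q+r,\quad 5C=7R+3p-4q-r .
\end{equation}

A \emph{cell} is one of the thirteen quadruples $(w_1,w_2,w_3,w_4)$ of points
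of $L(M)$ in Table~\ref{tab:cells}, where always $w_1=0$. These are the cells
of~\cite[Appendix~C.5]{Xue}, in the same order. The basis used there is
$(a,e-b,e+a)$ in our notation. The \emph{container} of a cell is
\[
            \{x:g_i(x)\le g_i(w_i),\ 1\le i\le4\}.
\]
When its \emph{size} $\sum_i g_i(w_i)$ is positive, it is a translate of that
multiple of $-T$. The \emph{slack} of the cell is $R$ minus this size. We
compute it from
\[
 2\sum_i g_i(w_i)=(w_2+w_3-w_4)_1+(w_2-w_3+w_4)_2+(-w_2+w_3+w_4)_3 .
\]
For the first cell, for instance, the right side is
$b_1+(b-2a)_2+(c-a)_3=\gamma+B-2\alpha+C-\beta$.

\begin{table}[htb]
\[
\begin{array}{r|ccc|l|c}
 &w_2&w_3&w_4&\text{slack}&\text{corner}\\ \hline
 1&b-a&e-a&e-2a&(q-\gamma+2\alpha+\beta)/2&(1,1,8)\\
 2&b-a&e&e-a&(q-\gamma+2\alpha-\beta)/2&(1,3,6)\\
 3&b&a&b-a&p+\alpha&(3,2,5)\\
 4&a+b&a&b&p&(5,2,3)\\
 5&e+a&e-b&e-a-b&(s-\alpha-\gamma-\xi-\eta)/4&(1,6,3)\\
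 6&2a+b&a&a+b&p-\alpha&(7,2,1)\\
 7&a&e&b-a&(s+\alpha+\gamma-\xi+\eta)/4&(2,3,5)\\
 8&a&e-a-b&e&(q+\gamma-2\alpha+\beta)/2&(2,4,4)\\
 9&a&e+a&e-a-b&(r-\gamma+\alpha)/2&(2,5,3)\\
 10&a&e-b&e+a&(q+\gamma-2\alpha-\beta)/2&(2,6,2)\\
 11&a&2a-b&e-b&(s+\alpha+\gamma+\xi-\eta)/4&(2,7,1)\\
 12&2a+b-e&2a+b&a+b&(s-\alpha-\gamma+\xi+\eta)/4&(8,1,1)\\
 13&2a-b&e+a-b&e-b&(r+\gamma-\alpha)/2&(1,8,1)
\end{array}
\]
\caption{The cells. The corner is the value of
$(g_2(w_2),g_3(w_3),g_4(w_4))$ at $M=M_0$.}\label{tab:cells}
\end{table}

Call $M$ \emph{$R$-admissible} if it is invertible, every cell lies in its own
container, and every slack is nonnegative. The next proposition collects what
we take from~\cite{Xue}, where the cells arise from the complex of B\'ar\'any,
Howe, and Scarf~\cite{BHS}.

\begin{proposition}[Xue]\label{prop:xue}
If $M$ is $R$-admissible, then $RT+L(M)=\R^3$. Conversely, if $RT+L$ is a lattice
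covering of defect less than $1/7000$, then after a symmetry $L=L(M)$ for an
$R$-admissible matrix $M$.
\end{proposition}
\begin{proof}
The sum of the thirteen oriented cells has zero boundary modulo the lattice and
nonzero signed volume~\cite[(3.2) and Appendix~C.5]{Xue}. Both properties
depend only on the coordinates of the vertices in the lattice basis.
By~\cite[Theorem~1.1]{Xue}, such a chain gives a covering by $RT$ whenever each
of its terms lies in a translate of $-RT$. This proves the first assertion.

A lattice is generic if no $g_i$ vanishes on a nonzero lattice vector.
By~\cite[Proposition~7.1]{Xue}, a generic covering lattice for $\Delta$ with
covolume greater than
\[
              0.083988=\frac{21}{250}\Bigl(1-\frac1{7000}\Bigr)
\]
has the following property, after a permutation of the facets and a choice of
basis. Its maximal lattice-free homothets of $-\Delta$ are the lattice
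translates of the thirteen containers, and $w_i$ lies on the $i$th facet.
Their sizes are at most the covering radius~\cite[Corollary~3.3]{Xue}. This
proves the converse for generic $L$.

Every covering lattice is a limit of generic covering
lattices~\cite[Lemma~3.1]{Xue}. For each of these, the vectors $a,b,e$ are edges
of cells, and hence lie in the bounded set $R(T-T)$. Along a subsequence the
symmetry is constant and these vectors converge to a basis of the image of $L$.
The inequalities defining admissibility pass to the limit.
\end{proof}

At the optimal lattice we need slightly more information.

\begin{lemma}\label{lem:empty}
For $M=M_0$, the only points of $L_0$ in the closed container of a cell are its
four vertices, and $g_i(w_j)<g_i(w_i)$ whenever $i\ne j$.
\end{lemma}
\begin{proof}
Use the coordinates $(x,y,z)=(g_2,g_3,g_4)$. Then $a=(2,2,-2)$, $b=(3,-3,3)$
and $e=(-1,3,4)$. Thus $L_0$ consists of the integer points with $y+z=7k$ and
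$y\equiv7x-2k\pmod{12}$ for some integer $k$. A point lies in a container when
$x+y+z\ge0$ and it is coordinatewise at most the corner. Each corner has
positive integer entries with sum $10$, so such a point satisfies
$\max(x,1)+\max(y,1)+\max(z,1)\le10$. This forces $|k|\le1$ and leaves the
following nonzero points.
\[
\begin{array}{r|l}
 k=0&(1,7,-7),\ (1,-5,5),\ (2,2,-2),\ (3,-3,3),\\
    &(4,4,-4),\ (5,-1,1),\ (7,1,-1)\\
 k=1&(-6,4,3),\ (-5,-1,8),\ (-4,6,1),\ (-3,1,6),\\
    &(-2,8,-1),\ (-1,3,4),\ (1,5,2),\ (2,0,7)\\
 k=-1&(7,-9,2),\ (8,-2,-5)
\end{array}
\]
All have positive coordinate sum. Exactly three lie below each corner, namely
$w_2,w_3,w_4$, and each of these agrees with the corner in just one coordinate.
\end{proof}

\subsection{The admissible matrices}
For signs $\sigma,\tau\in\{-1,1\}$ put
\[
 P=A+\sigma\alpha+\tau\beta,\quad Q=B+\sigma\gamma+\sigma\tau t,\quad
 S=C+\tau(3\beta+\xi)+\sigma\tau(3t+\eta).
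\]

\begin{lemma}\label{lem:admissible}
An invertible matrix $M$ is $R$-admissible if and only if
\begin{equation}\label{eq:signs}
 P\le Q\le2P,\qquad P+Q\le S\le3P+Q\qquad\text{for all }\sigma,\tau,
\end{equation}
and
\begin{equation}\label{eq:slacks}
\begin{gathered}
 |\alpha|\le p,\qquad |\gamma-2\alpha|+|\beta|\le q,\qquad |\gamma-\alpha|\le r,\\
 |\xi+\eta|\le s-(\alpha+\gamma),\qquad |\xi-\eta|\le s+(\alpha+\gamma).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
By Table~\ref{tab:cells}, condition~\eqref{eq:slacks} says that all slacks are
nonnegative. We show that~\eqref{eq:signs} is equivalent to the comparisons
$g_i(w_j)\le g_i(w_i)$. If $2n_i=(\epsilon_1,\epsilon_2,\epsilon_3)$, take
$\sigma=\epsilon_1\epsilon_2$ and $\tau=\epsilon_1\epsilon_3$. The four values
of $i$ give the four pairs of signs, and
\[
      P=2\epsilon_1g_i(a),\qquad Q=2\epsilon_2g_i(b),\qquad S=2\epsilon_3g_i(c).
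\]
The quantities $Q-P$, $2P-Q$, $S-P-Q$ and $3P+Q-S$ are positive multiples of
differences $g_i(w_i-w_j)$. For $i=1,2,3,4$, these occur in the cells numbered
\[
      (1,11,5,12),\qquad(1,13,12,5),\qquad(6,12,1,11),\qquad(6,5,11,7),
\]
respectively. Hence~\eqref{eq:signs} is necessary.

Up to sign, every edge of a cell is one of $a$, $b$, $b\pm a$, $b\pm2a$,
$(c\pm b\pm a)/2$ and $(c\pm b\pm3a)/2$. Under~\eqref{eq:signs}, the value of
$g_i$ on any of these vectors is zero or has the sign that it has at
$(P,Q,S)=(4,6,14)$. The comparisons therefore follow from those at $M_0$,
given by Lemma~\ref{lem:empty}.
\end{proof}

Adding the last two inequalities of~\eqref{eq:slacks}, and adding their squares,
we obtain
\begin{equation}\label{eq:xieta}
     |\xi|\le s,\qquad|\eta|\le s,\qquad \xi^2+\eta^2\le s^2+(\alpha+\gamma)^2 .
\end{equation}
Thus $p,q,r$ control every parameter in~\eqref{eq:M} except $t$, which does
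not appear in any slack.

\section{Determinants of admissible matrices}\label{sec:det}

\subsection{A bound from the eigenvalues}
For a matrix with nonnegative real eigenvalues, the trace bounds the determinant.
We need a version that allows a pair of complex eigenvalues.

\begin{lemma}\label{lem:eigen}
Let $\rho>0$ and $0\le\nu\le\rho/\sqrt2$. Suppose the eigenvalues of a real $3\times3$
matrix $H$ have nonnegative real parts, sum at most $3\rho$, and imaginary parts
of absolute value at most $\nu$. Then
$0\le\det H\le\rho^3\exp(\nu^2/\rho^2)$.
\end{lemma}
\begin{proof}
The lower bound is clear. For real eigenvalues the upper bound follows from the
inequality of arithmetic and geometric means. Otherwise increase the real
eigenvalue until the sum is $3\rho$, and write it as $\rho(1+y)$. The other two have
real part $\rho(1-y/2)$, so $-1\le y\le2$. With $\kappa=\nu^2/\rho^2\le1/2$,
\[
 \frac{\det H}{\rho^3}\le(1+y)\bigl((1-y/2)^2+\kappa\bigr)
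      =1+\kappa+\Bigl(\kappa y-\frac{y^2(3-y)}4\Bigr).
\]
For $y\le1$ the last bracket is at most $\kappa y-y^2/2\le\kappa^2/2$.
For $1\le y\le2$ it is nonpositive, since $y(3-y)\ge2$. Finally
$1+\kappa+\kappa^2/2\le\exp\kappa$.
\end{proof}

The loss of covolume is measured by the \emph{weight}
\[
                      \Omega=66p+17q+13r .
\]

\begin{proposition}\label{prop:weight}
If $M$ is $R$-admissible and $RT+L(M)$ has defect $\eps<1/7000$, then
$\det M>0$ and
\[
                      \Omega\le1.001\cdot42R\eps .
\]
\end{proposition}
\begin{proof}
By scaling take $R=10$. Put $H=\diag(4,6,14)^{-1}M$ and $\omega=\Omega/420\ge0$.
By~\eqref{eq:diagonal}, the trace of $H$ is
\begin{equation}\label{eq:trace}
                  A/4+B/6+C/14=3-\omega .
\end{equation}

\emph{Locating the eigenvalues.}
Condition~\eqref{eq:signs} gives $P,Q,S\ge0$ for all signs. Hence each diagonal
entry of $H$ is at least the sum of the absolute values of the other entries in
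its row. By Gershgorin's theorem~\cite[Theorem~6.1.1]{HJ} the eigenvalues have
nonnegative real parts. In particular $\det M>0$ and $\det H=1-\eps$.

With $G=\diag(4,6,42)^{-1/2}$, the matrix $H$ is similar to $GM\diag(1,1,3)G$.
The skew-symmetric part $K$ of the latter has operator norm $\nu$, where
\[
       4\nu^2=\frac{h^2}{24}+\frac{\xi^2}{168}+\frac{\eta^2}{252},
       \qquad h=|\gamma-\alpha| .
\]
An eigenvalue with unit eigenvector $z$ has imaginary part of absolute value
$|z^*Kz|\le\nu$. This is Bendixson's classical bound. We estimate $\nu$ in two ways.

\emph{A uniform estimate.}
If $k_0+\sigma k_1+\tau k_2+\sigma\tau k_3\ge0$ for all signs, then
$|k_1|,|k_2|,|k_3|\le k_0$. Applied to~\eqref{eq:signs}, this gives
\begin{gather*}
 h,\,|t|\le B-A,\qquad |t|\le2A-B,\\
 |2t+\eta|\le C-A-B,\qquad |\xi|,\,|2t+\eta|\le3A+B-C .
\end{gather*}
Adding within each line, we get $2|t|\le A$, $|2t+\eta|\le A$ and $|\xi|\le2A$.
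Hence $|\eta|\le2A$ and
\[
                 4\nu^2\le\frac{(B-A)^2}{24}+\frac{5A^2}{126}.
\]
Since $A\le B\le2A$ and $A+B\le10$, the point $(A,B)$ lies in the triangle with
vertices $(0,0)$, $(5,5)$ and $(10/3,20/3)$. The right side is convex and is
less than one at each vertex. Thus $\nu^2\le1/4$.

\emph{An estimate by the weight.}
By~\eqref{eq:slacks} we have $h\le s$, $h\le p+q$ and $|\alpha+\gamma|\le2p+h$.
Hence~\eqref{eq:xieta} gives
\[
 2016\nu^2=21h^2+3\xi^2+2\eta^2\le3s^2+23h^2+8ph+8p^2 .
\]
On the other hand $\Omega=13s+17(p+q)+23p\ge13s+17h+23p$. Squaring and using
$h\le s$, we find
\[
   \Omega^2\ge102s^2+798h^2+782ph+529p^2\ge34\cdot2016\nu^2 .
\]
Therefore $\nu^2\le2.6\,\omega^2$.

\emph{The determinant.}
If $\omega\ge0.3$, Lemma~\ref{lem:eigen} with $\rho=0.9$ gives
\[
          \log(1-\eps)\le3\log0.9+25/81<-0.007,
\]
contrary to $\eps<1/7000$. So $\omega<0.3$. Now take $\rho=1-\omega/3\ge0.9$.
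The lemma gives $\log(1-\eps)\le-\omega+3.21\omega^2$, whence
\[
          \omega(1-3.21\omega)\le-\log(1-\eps)\le1.0001\eps .
\]
Substituting the current bound for $\omega$ in the factor $1-3.21\omega$, we
obtain in turn $\omega<0.004$, $\omega<0.00015$ and $\omega\le1.001\eps$.
\end{proof}

\subsection{Stability}
\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take the $10$-admissible matrix $M$ of Proposition~\ref{prop:xue}. By
Proposition~\ref{prop:weight}, $\Omega\le421\eps$. By~\eqref{eq:diagonal},
\eqref{eq:slacks} and~\eqref{eq:xieta}, each of
\[
      A-4,\quad B-6,\quad C-14,\quad\alpha,\quad\beta,\quad\gamma,\quad\xi,\quad\eta
\]
has absolute value at most $\Omega/13\le33\eps$. Also
$|3\beta+\xi|\le3q+s\le3\Omega/17\le75\eps$. Thus $\|M-M_t\|_\infty\le75\eps$,
where $t$ is the entry in~\eqref{eq:M}.

To bound $t$, expand
\begin{equation}\label{eq:det}
\begin{aligned}
 \det M={}&ABC-At(3t+\eta)-B\beta(3\beta+\xi)\\
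          &-C\alpha\gamma+\alpha t(3\beta+\xi)+\beta\gamma(3t+\eta).
\end{aligned}
\end{equation}
Here $\det M=336(1-\eps)$, and $ABC\le336$ by~\eqref{eq:trace}. Inserting the
preceding estimates and $\eps<1/7000$ gives
\[
                   11.97\,t^2\le341\eps+134\eps|t| .
\]
If $t^2>30\eps$, then $\eps<|t|/458$ and the right side is less than $11.7\,t^2$.
Hence $t^2\le30\eps$.

For $M=M_t$ all slacks vanish and $(P,Q,S)=(4,6+\sigma\tau t,14+3\sigma\tau t)$.
So $M_t$ is $10$-admissible for $|t|\le2$. It gives a covering by
Proposition~\ref{prop:xue}, and $\det M_t=336(1-t^2/28)$.
\end{proof}

\section{Coverings by deformed lattices}\label{sec:deformed}
The size of a container is linear in the positions of its four vertices. We can
therefore average the covering conditions of a deformed lattice and obtain
those of a true lattice.

\begin{proof}[Proof of Theorem~\ref{thm:deformed}]
Rescale so that the covering is $10T+\phi(L)$, and let $\delta<1/2$.

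\emph{The large-scale limit.}
Let $U$ be the open unit ball. Choose radii $\lambda\to\infty$ along which the
lower density is attained. Along a subsequence the maps
$\phi_\lambda(x)=\phi(\lambda x)/\lambda$ converge locally uniformly to a map
$\psi$. The map $\psi(x)-x$ again has Lipschitz constant at most $\delta$, so
$\psi$ is a bi-Lipschitz homeomorphism of $\R^3$. Every compact subset of
$\psi^{-1}(U)$ is eventually mapped into $U$ by $\phi_\lambda$. Hence
\[
 \liminf\lambda^{-3}\,\#(\phi(L)\cap\lambda U)\ge\vol(\psi^{-1}(U))/\covol(L).
\]
Since $\vol(10T)/168=125/63$, a change of variables shows that it is enough to prove
\begin{equation}\label{eq:jacobian}
           \covol(L)\,|\det D\psi|\le168\qquad\text{almost everywhere}.
\end{equation}

\emph{Reduction to $L_0$.}
If $(1+\delta)^3\covol(L)\le168$, then~\eqref{eq:jacobian} holds. Suppose otherwise.
Whenever $\phi(x)-\phi(v)\in10T$, the vector $x-v$ is within $O(\delta)$ of $10T$.
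Thus $RT+L$ is a covering for some $R=10+O(\delta)$, and its defect is
$O(\delta)$. By Theorem~\ref{thm:stability}, after a symmetry $L=FL_0$ for a linear
map $F=I+O(\sqrt\delta)$. All implied constants are absolute. Replacing $\phi$ by
$\phi\circ F$ and $\delta$ by $O(\sqrt\delta)$, we may assume that $L=L_0$.

\emph{The deformed cells.}
Fix a cell of $L_0$. By Lemma~\ref{lem:empty}, every other point $y\in L_0$ has
$\max_i g_i(y-w_i)>0$. This maximum grows linearly with $|y|$. So there is an absolute
$c_0>0$ such that each such $y$ satisfies $g_i(y-w_i)\ge c_0|y-w_i|$ for some $i$.
If $\delta<c_0$, then $g_i(\phi(v+y))>g_i(\phi(v+w_i))$ for this $i$ and every
$v\in L_0$. Consequently the open tetrahedron
\[
           \{x:g_i(x)<g_i(\phi(v+w_i)),\ 1\le i\le4\}
\]
contains no point of $\phi(L_0)$. It cannot contain a translate $x-10T$, since
then $x$ would be uncovered. Its size is therefore at most $10$. As the $g_i$
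sum to zero, this reads
\begin{equation}\label{eq:deformed}
          \sum_i g_i\bigl(\phi(v+w_i)-\phi(v)\bigr)\le10\qquad(v\in L_0).
\end{equation}

\emph{Averaging.}
Let $\chi\ge0$ be smooth with compact support. For $w\in L_0$, shifting the index of
summation gives
\[
 \sum_{v\in L_0}\chi\Bigl(\frac v\lambda\Bigr)\bigl(\phi(v+w)-\phi(v)\bigr)
 =\sum_{v\in L_0}\lambda\Bigl(\chi\Bigl(\frac{v-w}\lambda\Bigr)
       -\chi\Bigl(\frac v\lambda\Bigr)\Bigr)\phi_\lambda\Bigl(\frac v\lambda\Bigr).
\]
After multiplication by $168\lambda^{-3}$ this converges to
$-\int(\partial_w\chi)\psi=\int\chi\,\partial_w\psi$. Thus~\eqref{eq:deformed}
yields $\sum_i g_i(D\psi(x)w_i)\le10$ for almost every $x$ and for all thirteen cells.
In other words, $M_0D\psi(x)^{\mathsf T}$ has nonnegative slacks. For small $\delta$
it also satisfies~\eqref{eq:signs}, which holds strictly at $M_0$. So this matrix is
$10$-admissible, and $D\psi(x)L_0$ is a covering lattice for $10T$. Its covolume is
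at most $168$ by~\cite[Theorem~1.2]{Xue}, which proves~\eqref{eq:jacobian}.
\end{proof}

\section{The largest Cayley digraphs}\label{sec:integer}
Throughout this section $R=d+3=5m+j>7200$, with $0\le j\le4$.
By~\eqref{eq:diameter}, we seek the sublattices $L\subset D_3$ of largest index
with $RT+L=\R^3$. For these lattices $p,q,r$ will be integers, and
Proposition~\ref{prop:weight} leaves few choices.

\subsection{Six families}
Consider the matrices~\eqref{eq:M} with $p=\alpha=0$, with $t$ a nonnegative integer
satisfying $t\equiv B+\gamma\pmod2$, and with the other parameters as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
 &j&(q,r)&(A,B,C)&\beta&\gamma&(\xi,\eta)\\ \hline
 \mathrm{I}&0&(0,0)&(2m,3m,7m)&0&0&(0,0)\\
 \mathrm{II}&1&(0,2)&(2m,3m+1,7m+1)&0&0&(\pm2,0),(0,\pm2)\\
 \mathrm{III}&2&(1,0)&(2m+1,3m+1,7m+2)&1&0&(0,0)\\
 \mathrm{IV}&3&(1,2)&(2m+1,3m+2,7m+3)&1&0&(\pm2,0),(0,\pm2)\\
 \mathrm{V}&4&(2,0)&(2m+2,3m+2,7m+4)&0,2&0&(0,0)\\
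 \mathrm{VI}&0&(1,1)&(2m,3m,7m-1)&0&\pm1&\pm(\gamma,-1)
\end{array}
\]
The six weights are $0,26,17,43,34,30$. The forms $(x_1,x_2,g_2(x))$ identify $D_3$
with $\Z^3$. In these coordinates the basis $a,b,e$ gives the rows $W_1,W_2,W_3$ of
\[
 W=\begin{pmatrix}
 A&0&\frac{A-\beta}2\\[3pt]
 \gamma&B&\frac{B+\gamma-t}2\\[3pt]
 \frac{A+\gamma+3\beta+\xi}2&\frac{B+3t+\eta}2&
           \frac{A+B-C+\gamma+\xi+\eta+2\beta+2t}4
 \end{pmatrix}.
\]
In every family $W$ is integral, so $L(M)\subset D_3$. Since
$\alpha=\beta\gamma=0$, formula~\eqref{eq:det} becomes
\begin{equation}\label{eq:index}
 \det M=ABC-uA-vB,\qquad u=t(3t+\eta)\ge0,\quad v=\beta(3\beta+\xi)\ge0 .
\end{equation}
The index of $L(M)$ in $D_3$ is $|\det M|/4$.

\begin{proposition}\label{prop:families}
Suppose that $L\subset D_3$, that $RT+L=\R^3$, and that
\begin{equation}\label{eq:large}
                  500\,[D_3:L]\ge42R^3-43.2R^2 .
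\end{equation}
Then after a symmetry $L=L(M)$, where $M$ belongs to one of the six families and
$\det M>0$. Conversely, every member of these families with $t\le4$ gives a covering.
It satisfies~\eqref{eq:large} if $u+v\le4$, and outside family~$\mathrm{IV}$ it does so
if $u+v\le60$.
\end{proposition}
\begin{proof}
Inequality~\eqref{eq:large} says that $42R\eps\le43.2$. Since $R>7200$, this gives
$\eps<1/7000$. Take the admissible matrix $M$ of Proposition~\ref{prop:xue}. Its entries
are integers, so Proposition~\ref{prop:weight} gives $\Omega\le43$. Hence $p=0$,
$\alpha=0$ and $17q+13r\le43$.

For a diagonal matrix $E$ with entries $\pm1$ we have $L(EME)=EL(M)$, and one of
$\pm E$ is a symmetry. Replacing $M$ by $EME$ preserves the conditions of
Lemma~\ref{lem:admissible}. We may therefore assume $\beta,t\ge0$.

Each $g_i$ is integral on $D_3$, so each slack is a nonnegative integer.
Table~\ref{tab:cells} now gives
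\begin{align*}
 |\gamma|&\le r,&\gamma&\equiv r\pmod2,&
 |\xi+\eta|&\le r-\gamma,&\xi+\eta&\equiv r-\gamma\pmod4,\\
 \beta+|\gamma|&\le q,&\beta+\gamma&\equiv q\pmod2,&
 |\xi-\eta|&\le r+\gamma,&\xi-\eta&\equiv r+\gamma\pmod4 .
\end{align*}
If $r$ is odd, then $\gamma\ne0$ and $q\ge1$. This leaves the six listed pairs $(q,r)$.
For each pair, \eqref{eq:diagonal} determines $j$ and the diagonal, and the displayed
conditions give the listed values of $\beta,\gamma,\xi,\eta$. The parity of $t$
follows from $b\in D_3$.

Conversely, all the listed matrices satisfy~\eqref{eq:slacks}. For $t\le4$, each
of $P-2m$, $Q-3m$, $S-7m$ has absolute value at most $30$. Since $m\ge1440$,
\eqref{eq:signs} holds, and Proposition~\ref{prop:xue} gives a covering. Multiplying
out~\eqref{eq:diagonal} gives $125ABC\ge42R^3-\Omega R^2-44R$ in all six cases.
Since $A,B\le R$,
\[
       500\,[D_3:L(M)]\ge42R^3-\Omega R^2-\bigl(44+125(u+v)\bigr)R .
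\]
The last assertion follows, as $\Omega=43$ in family~IV and $\Omega\le34$ otherwise.
\end{proof}

\subsection{Abelian groups}
\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
We maximize~\eqref{eq:index} over the families with the given $j$. For $j=0$, family~VI
has $\det M\le42m^3-6m^2$, so family~I is better. In families I--V, the least value of
$uA+vB$ occurs at the following parameters.
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{m\text{ even}}&\multicolumn{2}{c}{m\text{ odd}}\\
 &(\beta,t,\xi,\eta)&(u,v)&(\beta,t,\xi,\eta)&(u,v)\\ \hline
 \mathrm{I}&(0,0,0,0)&(0,0)&(0,1,0,0)&(3,0)\\
 \mathrm{II}&(0,1,0,-2)&(1,0)&(0,0,\pm2,0),\ (0,0,0,\pm2)&(0,0)\\
 \mathrm{III}&(1,1,0,0)&(3,3)&(1,0,0,0)&(0,3)\\
 \mathrm{IV}&(1,0,-2,0)&(0,1)&(1,1,-2,0)&(3,1)\\
 \mathrm{V}&(0,0,0,0)&(0,0)&(0,1,0,0)&(3,0)
\end{array}
\]
Here $u$ and $v$ are minimized simultaneously, except in family~IV with $m$ odd.
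There $(3,1)$ is better than the competing pair $(1,3)$ because $A<B$.
All these matrices give coverings satisfying~\eqref{eq:large}. By
Proposition~\ref{prop:families} they give all the extremal lattices up to symmetry.
Substituting $m=2k$ and $m=2k+1$ in $(ABC-uA-vB)/4$ gives the ten polynomials.

The parameters are unique except in family~II with $m$ odd, which is the case $i=6$.
There the sign changes $M\mapsto EME$ leave $(\xi,\eta)=(2,0)$ and $(0,2)$. For the
second lattice, the projection to the first axis is $m\Z$. For the first, the three
coordinate projections are $2\Z$, $(B/2)\Z$ and $(C/2)\Z$. So no symmetry identifies them.
\end{proof}

\subsection{Cyclic groups}
The group $D_3/L(M)$ is cyclic exactly when $W$ has rank at least two modulo every prime.
Call a prime \emph{good} if this holds and \emph{bad} otherwise. For odd primes we may
use $M$ in place of $W$. The prime $2$ is good whenever
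\begin{equation}\label{eq:two}
               W_1\not\equiv0\pmod2\qquad\text{and}\qquad B\text{ is odd}.
\end{equation}
Below, congruences between rows are modulo two unless another modulus is named.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
For each $j$ we find a member of the six families that maximizes~\eqref{eq:index}
among those with no bad prime. In every case it has $t\le4$ and $u+v\le60$, with
$u+v\le4$ in family~IV. By Proposition~\ref{prop:families} its index is then $N_c(d)$.
The entries in the theorem follow by comparing its value of~\eqref{eq:index} with the
one in the preceding proof.

\emph{The case $j=0$.}
In family~I an odd prime is bad exactly when it divides both $m$ and $3t$.
Suppose first that $3\nmid m$. For odd $m$, the choice $t=1$ works by~\eqref{eq:two}.
For even $m$ put $\kappa=(m+t)/2$. The three rows are congruent to $0$, $(0,0,\kappa)$
and $(0,\kappa,\kappa)$, so $2$ is good exactly when $\kappa$ is odd. If $4\mid m$, the
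least choice is $t=2$, with $u=12$. If $m\equiv2\pmod4$, then $t=0$ fails at the prime
factors of $m/2$, and the least choice is $t=4$, with $u=48$. Each of these choices
is better than every member of family~VI.

If $3\mid m$, then $3$ is bad throughout family~I. In family~VI take
$(\gamma,\xi,\eta)=(1,1,-1)$, with $t=0$ for odd $m$ and $t=1$ for even $m$. This gives
the least possible values $u=0$ and $u=2$. The minors $2m(3t-1)$ and $3t-1-3m$ of $M$
have no common odd prime factor. For odd $m$, \eqref{eq:two} applies. For even $m$, the
rows $W_2\equiv(1,0,m/2)$ and $W_3\equiv(1,*,1+m/2)$ are independent. So every prime is good.

\emph{The case $j=1$.}
For odd $m$, take the extremal matrix with $(t,\xi,\eta)=(0,0,2)$. Its minors $4m$ and $BC$
have no common odd prime factor, and $W_1\equiv(0,0,1)$, $W_3\equiv(1,*,*)$. Its group is cyclic.

For even $m$, the extremal matrix has $W_1\equiv0$ and $W_2\equiv W_3\equiv(0,1,0)$
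modulo $m/2$. Its group is not cyclic. The next value of $u$ is $3$, attained at
$(t,\xi,\eta)=(1,2,0)$. Now $M$ has a minor equal to $-2$, and $W_2\equiv(0,1,*)$,
$W_3\equiv(1,*,*)$. So this group is cyclic.

\emph{Odd primes when $\beta\ne0$.}
Consider family~III, family~IV with $(\xi,\eta)=(-2,0)$, and family~V with $\beta=2$.
Up to sign, $M$ has the minors $\beta B$, $3\beta t$ and $AC-v$. Since $3\nmid B$, a
bad odd prime divides $B$, $t$ and $AC-v$. Conversely, an odd prime dividing all three is
bad. In the three cases, respectively,
\[
                  9(AC-v)\equiv-28,\ -4,\ -112\pmod B .
\]
So there is no bad odd prime in the second case. In the first and third cases the
only possible one is $7$, and it is bad exactly when it divides both $B$ and $t$.

\emph{The cases $j=2$ and $j=3$.}
Take $(\xi,\eta)=(-2,0)$ in family~IV. In both families $W_1\equiv(1,0,m)$ and
$W_2=(0,B,(B-t)/2)$. These rows are independent modulo two unless $B$ is even and
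$t\equiv B\pmod4$. In that event $W_3\equiv(1,*,m+1)$ is independent of $W_1$.
Thus $2$ is always good. The extremal group is therefore cyclic unless $j=2$, $m$ is
odd and $7\mid3m+1$, that is, $m\equiv9\pmod{14}$. The best choice is then $t=2$,
with $u=12$.

\emph{The case $j=4$.}
For odd $m$, the extremal matrix has $W_1\equiv0$ and $-W_2\equiv W_3\equiv(0,1,1)$
modulo $(m+1)/2$. Its group is not cyclic. The next best choice is $(\beta,t)=(2,1)$,
with $(u,v)=(3,12)$, since $3A+12B<27A$. It has no bad odd prime, and~\eqref{eq:two} applies.

Let $m$ be even and $3\nmid m+1$. The extremal matrix is diagonal. Since $3A-2B=7B-3C=2$
and $7A-2C=6$, no odd prime divides two of its diagonal entries. Also
$W_1\equiv(0,0,1)$ and $W_3\equiv(1,*,*)$, so its group is cyclic.

Finally let $m\equiv2\pmod6$. If $\beta=0$, the first and third rows of $M$ vanish modulo
$3$. So we must take $\beta=2$ and $v=12$. With $\kappa=(B-t)/2$, the rows of $W$ are
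congruent to $0$, $(0,0,\kappa)$ and $(0,\kappa,*)$. Hence $2$ is good exactly when
$t\equiv m\pmod4$. For $m\equiv2\pmod{12}$ the best choice is $t=2$, with $u=12$.
For $m\equiv8\pmod{12}$ it is $t=0$, unless $7\mid3m+2$. This exception is the class
$m\equiv32\pmod{84}$, where the best choice is $t=4$, with $u=48$.
\end{proof}

\end{document}
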